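\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\KR}{\textnormal{\textsc{Kempe Reachability}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bfseries Kempe Reachability Is $\PSPACE$-Complete on Claw-Free Graphs of Maximum Degree Below $5k/3$\par}
\vspace{0.75em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\KR{} asks whether one proper $k$-coloring of a graph can be turned into another by repeatedly exchanging two colors on a component of the subgraph they induce.
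Hoang proved that, for every fixed $k\geq3$, this problem is $\PSPACE$-complete on line graphs of simple $k$-regular graphs.
These are claw-free graphs of degree $2k-2$, and he left open the degree bounds from $k+1$ to $2k-3$ and the case of cubic bipartite graphs.
We prove $\PSPACE$-completeness, for every fixed $k\geq3$, on claw-free perfect graphs of maximum degree at most $\lceil5k/3\rceil-1$.
Our instances are line graphs of $k$-regular bipartite multigraphs, and the degree bound is exactly optimal for line graphs of $k$-regular multigraphs.
Hardness on line graphs of simple $k$-regular bipartite graphs of arbitrarily large girth follows.
In the other direction, we show that for fixed $k$ the problem is solvable in polynomial time on all claw-free graphs of maximum degree at most $1.01k-6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Kempe change} in a proper vertex coloring selects two colors and exchanges them on one component of the subgraph they induce.
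Two $k$-colorings are \emph{Kempe equivalent} if a sequence of such changes joins them, and \KR{} is the problem of deciding this for a fixed $k$.
On a line graph $L(H)$, it is the corresponding question for the edge-colorings of $H$.

The problem is $\PSPACE$-complete for every $k\geq3$, by a theorem of Bonamy et al.~\cite{BHI}.
It is trivial when the maximum degree $\Delta$ is small.
All $k$-colorings are equivalent if $\Delta<k$~\cite{LVM}, and also if $\Delta=k\geq4$~\cite{BBFJ}.
For edge-colorings, the bipartite case has received particular attention.
Mohar~\cite{Mohar} asked which cubic bipartite graphs have all their $3$-edge-colorings equivalent.
The planar ones do~\cite{Fisk,BH}, and Ozeki~\cite{Ozeki} settled the projective-planar case.

Our starting point is the recent theorem of Hoang~\cite{Hoang} that, for every fixed $k\geq3$, \KR{} is $\PSPACE$-complete on line graphs of connected simple $k$-regular graphs.
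These line graphs are claw-free, and their degree $2k-2$ is the largest that a $k$-colorable claw-free graph can have.
Hoang left open the claw-free graphs of maximum degree at most $d$, for each $d$ with $k+1\leq d\leq2k-3$.
He also noted that his reduction does not cover cubic bipartite graphs.
The following theorem, proved in Section~\ref{sec:main}, strengthens his result in both directions.

\begin{theorem}\label{thm:main}
Fix an integer $k\geq3$.
\begin{enumerate}[(a)]
\item \KR{} with $k$ colors is $\PSPACE$-complete on line graphs of connected $k$-regular bipartite multigraphs in which every edge has multiplicity at least $\lfloor k/3\rfloor$.
In particular, it is $\PSPACE$-complete on connected claw-free perfect graphs of maximum degree at most $\lceil5k/3\rceil-1$.
\item If the line graph of a $k$-regular multigraph has maximum degree less than $\lceil5k/3\rceil-1$, then all its $k$-colorings are Kempe equivalent.
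\item For every fixed $g$, the problem is $\PSPACE$-complete on line graphs of connected simple $k$-regular bipartite graphs of girth at least $g$.
\end{enumerate}
\end{theorem}

Part~(a) settles the largest $\lfloor k/3\rfloor-1$ of the open degree bounds, and part~(c) contains Hoang's theorem.
One might expect hardness to continue down to degree $k+1$.
Our second theorem shows that, for large $k$, it stops well before that point unless $\mathsf P=\PSPACE$.

\begin{theorem}\label{thm:local}
Let $G$ be a claw-free graph of maximum degree at most $1.01k-6$.
Two $k$-colorings of $G$ are Kempe equivalent if and only if their restrictions are Kempe equivalent on every induced subgraph of independence number at most two.
Consequently, for fixed $k$, \KR{} is solvable in polynomial time on these graphs.
\end{theorem}

This range contains no-instances once $k\geq800$.
For example, the join of the triangular prism with $K_{k-3}$ is claw-free, has maximum degree $k+2$, and has two inequivalent $k$-colorings.
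Theorem~\ref{thm:local} resembles the result of Molloy and Reed~\cite{MR} that $k$-colorability of general graphs is determined locally when $\Delta$ is large and $\Delta-k$ is at most about $\sqrt\Delta$.
The degrees between our two theorems remain open, including the case $k=4$, $d=5$ raised in~\cite{Hoang}.

We now describe the arguments and the plan of the paper.
Parallel edges lower the degree of a line graph, so we would like to thicken every edge of a hard cubic instance.
The danger is that the added colors create new Kempe changes.
To prevent this, we build a cubic bipartite graph with two $3$-edge-colorings.
The \emph{active} coloring encodes a solution of a not-all-equal formula, and the \emph{guard} coloring is fixed.
Each guard matching differs from each of the other five matchings in a single cycle, whichever solution is encoded.
Any number of copies of the guard matchings can then be added without affecting reachability.

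Section~\ref{sec:prelim} fixes notation and prepares the formula.
Section~\ref{sec:core} builds a graph with free edge ends that encodes it.
For each of the fifteen pairs of matchings separately, we find a way to join the free ends that merges all unwanted alternating cycles into one.
Section~\ref{sec:close} realizes the fifteen prescriptions in a single graph by means of commutators, and Section~\ref{sec:main} completes the reduction.
Section~\ref{sec:local} is independent of the reduction and proves Theorem~\ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}

We record a few facts about Kempe changes, introduce a directed notation for cubic bipartite graphs, and state the source problem.

\subsection{Graphs, Colorings, and Kempe Changes}

Multigraphs are finite and loopless, and colorings are proper.
The \emph{multiplicity} of an edge is the number of edges with the same two ends.
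Line graphs of multigraphs are claw-free, and line graphs of bipartite multigraphs are perfect.
If $H$ is $k$-regular, then an edge $e$ of multiplicity $\mu$ satisfies
\begin{equation}\label{eq:degree}
\deg_{L(H)}(e)=2k-1-\mu .
\end{equation}
We identify edge-colorings of $H$ with colorings of $L(H)$.
A \emph{Kempe chain} is a component of the subgraph induced by two colors, and $\sim$ denotes Kempe equivalence.

If two colorings have the same classes for all but two colors, then they differ on a union of Kempe chains and are equivalent.
It follows that permuting colors preserves the equivalence class.
It also follows that equivalent colorings pull back to equivalent colorings under graph homomorphisms, and in particular restrict to equivalent colorings of subgraphs.

\subsection{Networks}\label{sec:networks}

A \emph{network} is a directed multigraph in which every node has two incoming and two outgoing arcs.
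An arc may lack its tail or its head, and is then an \emph{in-port} or an \emph{out-port}, respectively.
A \emph{coloring} of a network gives each arc a color in $\Z_3$ so that, at every node, the incoming arcs have two distinct colors and the outgoing arcs have the same two colors.

Split each node $v$ into adjacent vertices $v^-$ and $v^+$, attaching the incoming arcs to $v^-$ and the outgoing arcs to $v^+$.
This gives a cubic bipartite multigraph, with a dangling edge for each port.
Colorings of the network correspond to its $3$-edge-colorings, the edge $v^-v^+$ taking the color absent at $v$.
Each color class is thus a perfect matching.
A perfect matching \emph{visits} $v$ if it contains arcs at $v$ instead of the edge $v^-v^+$.

For perfect matchings $A$ and $B$, the components of $A\sd B$ are cycles and paths between ports.
We traverse them with the arcs of $A$ forward and the arcs of $B$ backward, and call them \emph{$AB$-walks}.
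They obey the following rule.
\begin{quote}
At a node visited by only one of $A$ and $B$, the walk continues along that matching.
At a node visited by both, it changes to the other matching.
\end{quote}
The $BA$-walks are the reversed $AB$-walks.
Let $\Omega_{AB}$ consist of the out-ports in $A\setminus B$ and the in-ports in $B\setminus A$.
An $AB$-walk that is not closed starts in $\Omega_{BA}$ and ends in $\Omega_{AB}$.

A \emph{wiring} for $\{A,B\}$ is a set of disjoint pairs, called \emph{wires}, each joining a port of $\Omega_{AB}$ to a port of $\Omega_{BA}$.
A \emph{wired walk} that reaches one end of a wire continues from the other end.
Wires are only bookkeeping, and different pairs of matchings will have different wirings.

Our networks carry an active coloring with classes $M_0,M_1,M_2$ and a guard coloring with classes $P_0,P_1,P_2$.
The \emph{type} of an arc is the set $\{M_a,P_j\}$ of the two classes containing it, so there are nine types.

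\subsection{The Source Problem}

A \emph{tripartite formula} has its Boolean variables partitioned into nonempty sets $X_0,X_1,X_2$, and each clause contains one variable from each set.
A \emph{solution} is an assignment that is not constant on any clause.
A variable is \emph{free} in a solution if flipping it gives a solution, and two solutions are \emph{connected} if a sequence of such flips joins them.

To \emph{double} a formula, we give each variable $x$ a \emph{twin} $x'$ in the same set $X_i$.
We then replace each clause by the eight clauses obtained by choosing each of its variables or the twin.
Monotone not-all-equal reconfiguration was shown to be hard by Cardinal et al.~\cite{CDEHW}.
We adapt their use of frozen constants to obtain the form we need.

\begin{lemma}\label{lem:source}
Deciding whether two solutions of a doubled tripartite formula are connected is $\PSPACE$-hard.
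\end{lemma}

\begin{proof}
We reduce from the same question for satisfying assignments of a $3$-CNF formula, which is $\PSPACE$-complete~\cite{GKMP}.
We may assume that every clause has three literals, possibly repeated but never complementary.

Put the given variables in $X_0$.
Add to each $X_i$ a variable of value $0$ and a variable of value $1$, and add all six clauses on these variables that their values satisfy.
Each of the six is in the minority in one clause, so none of them can ever flip.
With a constant in the third position, a clause expresses $y\vee\tilde y$ or $\neg y\vee\neg\tilde y$ for any variables $y,\tilde y$ in different sets.

For each CNF clause, add new variables $y_i\in X_i$ and the clause $(y_0,y_1,y_2)$.
Join $y_i$ to the $i$th literal by the path of constraints
\begin{align*}
&(\neg y_i\vee\neg p),\ (p\vee x)&&\text{if the literal is }x,\\
&(\neg y_i\vee\neg p),\ (p\vee q),\ (\neg q\vee\neg x)&&\text{if the literal is }\neg x.
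\end{align*}
Here $p$ and $q$ are new, and are placed so that consecutive variables lie in different sets.
The value $y_i=1$ forces the literal to be true, so every solution with the correct constants satisfies the CNF formula.

Call a path \emph{off} if $(y_i,p,q)=(0,1,0)$ and \emph{on} if $(y_i,p,q)=(1,0,1)$, omitting $q$ when it is absent.
A path that is off does not constrain $x$.
If the literal is true, the path can be switched on by flipping its new variables in order from the end at $x$, and switched off in the reverse order.
Encode a satisfying assignment by switching on one true literal in each clause.
We can change this choice by switching the new path on and then the old path off.
For any flip between satisfying assignments, each clause has a literal that is true both before and after it, so the flip can be simulated.
The encoding therefore preserves connectivity in both directions.

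Finally, double the formula and give twins equal values.
A flip of $x$ is simulated by flipping $x$ and then $x'$.
Conversely, forgetting the added twins maps solutions to solutions.
\end{proof}

\section{The Core and Its Walks}\label{sec:core}

Fix a doubled tripartite formula.
We represent its variables and clauses by directed cycles, and then choose a wiring for each pair of color classes.
Colors, and the indices of the sets $X_i$, are read modulo three.

\subsection{The Core}

Order the clauses of each variable so that the orders for $x$ and $x'$ are opposite, where a clause of $x$ corresponds to the clause obtained by replacing $x$ with $x'$.
The number of clauses containing a variable is a multiple of four.

\begin{definition}
The \emph{core} $F$ and its guard coloring are defined as follows.
For each clause $z$, take a directed triangle $C_z$ on nodes $z_0,z_1,z_2$, and give the arc $z_iz_{i+1}$ the guard color $i+2$.
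These are the \emph{clause nodes}.

For each $x\in X_i$, take a directed cycle $C_x$.
It has one \emph{segment}
\[
\circ\xrightarrow{\ i\ }\circ\xrightarrow{i+1}\circ\xrightarrow{i+2}z_i\xrightarrow{i+1}\circ\xrightarrow{i+2}
\]
for each clause $z$ containing $x$, in the chosen order, followed by the \emph{closing path}
\[
\circ\xrightarrow{\ i\ }\circ\xrightarrow{i+1}\circ\xrightarrow{i+2}.
\]
The labels are guard colors, and the last arc of each piece enters the first node of the next.
Each $\circ$ is a new node, called a \emph{pin}.
The cycle enters a pin with some guard color $j$ and leaves it with $j+1$.
Give this pin an in-port of guard color $j+1$ and an out-port of guard color $j$.
\end{definition}

For a solution $\varphi$, define the active coloring $M^\varphi$ as follows.
If $x\in X_i$, the ports on $C_x$ have color $i$, and the arcs of $C_x$ have color $i+1+\varphi(x)$.
In a clause $(x_0,x_1,x_2)$, the cycles of $x_i$ and $x_{i+1}$ have equal colors exactly when their values are $1$ and $0$, in this order.
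Hence the three cycles use three colors if the clause is violated, and exactly two otherwise.
Give all arcs of $C_z$ the unused color, which is the only possible choice.
The types of the ports do not depend on $\varphi$.

\subsection{Contacts}

Recoloring a cycle changes the routes of the walks that meet it.
We now wire the ports so that these changes cancel in pairs.

A \emph{contact} of $P_j$ with a variable or clause cycle $C$ is an arc of $C$ of guard color $j$.
For $x\in X_i$, a contact of $M_i$ with $C_x$ is a pin of $C_x$; in this subsection we disregard the clause cycles of $M_i$.
Let $A$ be one of these classes.
Its contacts with $C$ are node-disjoint and contain all nodes of $C$ that $A$ visits.
For a contact $\kappa$, let $\inn(\kappa)$ and $\out(\kappa)$ be the arcs of $A$ entering and leaving it, and let $\kappa^-$ be the preceding contact along $C$.
For a perfect matching $B$, the rule of Section~\ref{sec:networks} gives two cases.
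\begin{itemize}
\item If $B$ visits no node of $C$, the $AB$-walk goes from $\inn(\kappa)$ to $\out(\kappa)$.
\item If $B$ contains all arcs of $C$, it goes from $\inn(\kappa)$ backward along $C$ to $\out(\kappa^-)$.
\end{itemize}

We group the contacts into consecutive pairs $(\kappa^-,\kappa)$, leaving exactly one over.
A clause cycle has only one contact with each guard class.
On $C_x$ with $x\in X_i$, we use these pairs:
\begin{itemize}
\item for $P_{i+1}$ and for $P_{i+2}$, the two contacts in each segment;
\item for $P_i$, the contacts in the first and second segments, those in the third and fourth, and so on;
\item for $M_i$, the two pins next to each clause node, and the two ends of each arc of guard color $i$.
\end{itemize}
In each case the remaining contact lies on the closing path.
For every pair, both $\out(\kappa)$ and $\inn(\kappa^-)$ are ports.
Let $W(A,C)$ be the set of wires joining them.

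\begin{lemma}\label{lem:cancel}
With the wires $W(A,C)$, the walks through $C$ join the unwired arcs $\inn(\kappa)$ and $\out(\kappa)$ in the same way in the two cases above.
In neither case is a closed walk formed on $C$ and these wires.
\end{lemma}

\begin{proof}
For a pair $(\kappa^-,\kappa)$, the walk from $\inn(\kappa)$ reaches $\out(\kappa^-)$.
It uses the wire in the first case and the cycle in the second.
For the unpaired contact $\kappa_0$, the walk from $\inn(\kappa_0)$ reaches $\out(\kappa_0)$ directly in the first case.
In the second case it goes backward around $C$, passes each pair along its wire, and again reaches $\out(\kappa_0)$.
These walks use every wire and every arc $\inn(\kappa)$, so there are no others.
\end{proof}

Let $z$ be a clause of $x\in X_i$, and let $(\kappa^-,\kappa)$ be the pair of pins next to $z_i$.
We write $\inn(z,x)=\inn(\kappa)$ and $\out(z,x)=\out(\kappa^-)$ for its two unwired ports.
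In the second case above, the walk between them passes through $z_i$ and through no other clause node.

\subsection{The Fifteen Pairs}

The next proposition contains everything that we need from the core.

\begin{proposition}\label{prop:wiring}
For each pair $\{A,B\}$ of the six classes, there is a wiring of $F$, independent of the solution $\varphi$, with the following properties.
\begin{enumerate}[(a)]
\item The pairing of the unwired ports by the wired $AB$-walks does not depend on $\varphi$.
\item If $A$ or $B$ is a guard class, then no wired walk is closed.
\item If $\{A,B\}=\{M_a,M_b\}$ and $c$ is the third color, then there is one closed wired walk $Z_x$ for each free variable $x\in X_c$, and there are no others.
The walk $Z_x$ uses no port, and exchanging $a$ and $b$ on it has the effect of flipping $x$.
The number of these walks is even.
\end{enumerate}
\end{proposition}

\begin{proof}
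We distinguish the three kinds of pairs.

\smallskip\noindent\textbf{Case 1: two guard classes.}
We use no wires, and the walks do not depend on $\varphi$.
The guard color changes at every node of every variable or clause cycle, so a walk never uses two consecutive arcs of one such cycle.
Thus it passes from a clause cycle to a variable cycle, and at a pin it passes between the variable cycle and a port.
Every arc of a variable cycle has a pin as an end, so every walk contains a port.

\smallskip\noindent\textbf{Case 2: $A=P_j$ and $B=M_a$.}
We use the wires $W(P_j,C_x)$ for all $x\notin X_a$.
Let $B_0$ be the perfect matching whose arcs are the ports of active color $a$.
The class $M_a$ arises from $B_0$ by adding node-disjoint variable and clause cycles that $B_0$ does not visit.
Add them one at a time.
By Lemma~\ref{lem:cancel}, no addition changes the pairing of the unwired ports or the number of closed walks.

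It remains to exclude a closed wired $AB_0$-walk.
It could use only wires and arcs of $P_j$, since the ports in $B_0$ are unwired.
Following $P_j$ from any arc leads to a port, so the walk would use a wire.
However, each pair of contacts includes an arc between two pins.
The path of $P_j$ through this arc consists of the arc and two ports, only one of which is wired.
A walk using the wire of that pair therefore has an end.

\smallskip\noindent\textbf{Case 3: $A=M_a$ and $B=M_b$.}
We use $W(M_a,C_u)$ for $u\in X_a$ and $W(M_b,C_w)$ for $w\in X_b$.
We add further wires for each pair of twins $x,x'\in X_c$.
For a clause $z$ containing $x$, let $z'$ be the corresponding clause containing $x'$.
For each of the two other variables $u$ of $z$, wire $\out(z,u)$ to $\inn(z',u)$.

Temporarily omit from $M_a$ and $M_b$ all clause cycles and all cycles of variables in $X_c$.
By Lemma~\ref{lem:cancel}, the pairing is then independent of $\varphi$, no walk is closed, and $\inn(z,u)$ is joined to $\out(z',u)$.
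We now restore the omitted cycles, one pair of twins and their clauses at a time.

Say that a clause \emph{locks} one of its variables if the other two have equal values.
A variable is free exactly when no clause locks it.
The clause $z$ locks $x$ exactly when $z'$ locks $x'$, and in that event $\varphi(x)=\varphi(x')$.
In particular, $X_c$ has an even number of free variables.

Suppose that $C_x$ has color $b$; the other case follows by exchanging the roles of $a$ and $b$.
Let $z$ be a clause on $x$, $u\in X_a$ and $w\in X_b$.
Its cycle has color $a$ or $c$.
It locks $x$ exactly when $C_u$ has color $b$ and $C_w$ has color $c$, and then $C_z$ has color $a$.
If $C_z$ has color $a$ but $z$ does not lock $x$, then both $C_u$ and $C_w$ have color $c$.
A walk moving backward along $C_x$ then goes once around $C_z$ and continues along $C_x$.

If $x$ is free, then $C_x$ and its clause cycles of color $a$ therefore form one closed walk $Z_x$, and the other walks are unaffected.
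The exchange on $Z_x$ recolors $C_x$ and no other variable cycle.
Since the colors of the clause cycles are forced, it gives the coloring of the solution with $x$ flipped.
The same argument applies to $x'$, whichever color it has.

Otherwise, let $z^1,\dots,z^m$ be the clauses locking $x$, in cyclic order along $C_x$, and let $u^h$ be the variable of $z^h$ in $X_a$.
The walk from $\inn(z^h,u^h)$ reaches a clause node and follows $C_{z^h}$ to $C_x$.
It goes backward along $C_x$ to the preceding locking clause, follows $C_{z^{h-1}}$ to $C_{u^{h-1}}$, and arrives at $\out(z^{h-1},u^{h-1})$.
The cycle $C_{x'}$ also has color $b$, and its locking clauses occur in the opposite order.
The whole wired walk is thus
\[
\inn(z^h,u^h)\to\out(z^{h-1},u^{h-1})\to\inn((z^{h-1})',u^{h-1})\to\out((z^h)',u^h).
\]
It has the same ends as before.
These $m$ walks cover all the restored arcs, as well as all arcs and wires of the walks they replace, so no closed walk appears.
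\end{proof}

\section{Closing the Core}\label{sec:close}

The fifteen wirings give conflicting instructions for the same ports, so they cannot simply be replaced by arcs.
We show that a suitable network can obey all of them, subject to a parity condition that we then arrange.

\subsection{Routing Each Pair Separately}

Let $T$ be a set of arcs in a network that has no ports and carries an active and a guard coloring.
\emph{Cutting} $t\in T$ replaces it by an out-port $t^+$ at its tail and an in-port $t^-$ at its head.
After all of $T$ is cut, let $\rho_0\colon\Omega_{AB}\to\Omega_{BA}$ be the bijection that exchanges $t^+$ and $t^-$.
As a wiring, it restores the original walks.
The following lemma uses commutators to isolate one pair of classes, in the spirit of Barrington's simulation of an AND gate~\cite{Barrington}.

\begin{lemma}\label{lem:router}
Suppose that all nine types occur in $T$.
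For each pair of classes, fix an order $(A,B)$ and an even permutation $\sigma_{AB}$ of $\Omega_{AB}$.
In polynomial time, we can construct a network with an active and a guard coloring that attaches to all the ports and has the following property.
For each pair, it contains no closed $AB$-walk, and the walk entering it at $\omega\in\Omega_{AB}$ returns at $\rho_0(\sigma_{AB}(\omega))$.
\end{lemma}

\begin{proof}
We first turn words into networks, and then find the right word.
A \emph{letter} is an ordered pair $(t,s)$ of arcs of $T$ with disjoint types.
Given a word, create one node for each position.
Extend each port $t^+$ to a directed path through the nodes whose letter has first entry $t$, in increasing order.
Extend each port $s^-$ backward through the nodes whose letter has second entry $s$, so that its directed path meets them in decreasing order.
Call these paths \emph{tracks}, and join the far end of the track $t^+$ to the far end of the track $t^-$.
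All arcs of a track keep the type of its port.
Both colorings are valid because the two types at each new node are disjoint.

An $AB$-walk entering at a port of $\Omega_{AB}$ moves through the positions in increasing order.
At the letter $(t,s)$, the walks on $t^+$ and $s^-$ exchange tracks if $t\in A$ and $s\in B$.
Otherwise no walk moving in this direction changes tracks.
Thus each word acts as a permutation on each of the thirty sets $\Omega_{AB}$, and its reverse acts as the inverse.
At the far end, the walk follows $\rho_0$ and comes back along a reversed $BA$-walk.
These walks cover all the new arcs of $A\sd B$.
It therefore suffices, for a given ordered pair $(A,B)$, to realize any even permutation of $\Omega_{AB}$ while acting trivially on the other twenty-nine sets.

The transpositions that letters induce on $\Omega_{AB}$ form a bipartite graph.
Identifying ports of equal type turns it into a $6$-cycle if $A$ and $B$ belong to the same coloring, and into a $4$-cycle otherwise.
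Adjacency depends only on types, so the graph is connected.
Hence every permutation of $\Omega_{AB}$ is induced by a word of length $O(|T|^2)$.

Choose a path $t_1^+,s_1^-,t_2^+,s_2^-$ in this graph with four distinct types, and put
\[
g_1=(t_1,s_1),\qquad g_2=(t_2,s_1),\qquad g_3=(t_2,s_2).
\]
On $\Omega_{AB}$, the commutator $[g_1,g_2]$ is a $3$-cycle whose support meets that of $g_3$ in one point.
Hence $[[g_1,g_2],g_3]$ is a $3$-cycle there.
The types of $t_1,t_2$ share only $A$, and those of $s_1,s_2$ share only $B$.
For every other ordered pair, some $g_i$ therefore acts trivially, and so does the double commutator.
Conjugating it gives every $3$-cycle of $\Omega_{AB}$, still with trivial action elsewhere.
Every even permutation is a product of $O(|T|)$ such cycles, which completes the construction.
\end{proof}

\subsection{The Cubic Graph}

We now combine the wirings with Lemma~\ref{lem:router}.

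\begin{proposition}\label{prop:cubic}
Given a doubled tripartite formula and one of its solutions, we can construct in polynomial time a connected cubic bipartite multigraph $G$ with a $3$-edge-coloring $(P_0,P_1,P_2)$.
Each solution $\varphi$ determines, in polynomial time, a $3$-edge-coloring $(M^\varphi_0,M^\varphi_1,M^\varphi_2)$ of $G$, and the following hold.
\begin{enumerate}[(a)]
\item Each set $P_i\sd P_j$ with $i\neq j$, and each set $P_j\sd M^\varphi_a$, is a single cycle.
\item For $\{a,b,c\}=\Z_3$, the set $M^\varphi_a\cup M^\varphi_b$ consists of a cycle $Z_x$ for each free $x\in X_c$ and exactly one further cycle.
The exchange on $Z_x$ flips $x$.
\item The unordered triple $\{M^\varphi_0,M^\varphi_1,M^\varphi_2\}$ determines $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first place the core in a network where every pair has an odd number of closed walks.
Color $F$ by the given solution.
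Take a copy with all arcs reversed, and join each port of $F$ to its copy, obtaining a network $D$ without ports.
Let $K$ be the network on $\Z_3$ with an arc $uv$ of active color $-u-v$ and guard color $v-u$ for all $u\neq v$.
Its cubic graph is $K_{3,3}$, and its six classes are the six perfect matchings, any two of which differ in a single cycle.
The disjoint union of $K$ and two copies of $D$ thus has an odd number of $AB$-walks for each pair.

In this union, cut every arc except the arcs of the variable and clause cycles of one copy of $F$.
The result $F^+$ consists of $F$ and single nodes with four ports each.
All nine types occur among the cut arcs, since they occur among the ports of $F$.
From now on, the active coloring of $F$ varies with $\varphi$ and all other colors stay fixed.

Fix $(A,B)$ and apply the wiring of Proposition~\ref{prop:wiring}.
The wired walks of $F^+$ that are not closed have ends independent of $\varphi$, so further wires can link them in one cyclic sequence.
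All the wires together form a bijection $\rho\colon\Omega_{AB}\to\Omega_{BA}$.
For every $\varphi$, it gives exactly one closed walk besides any walks $Z_x$.

Let $\lambda\colon\Omega_{BA}\to\Omega_{AB}$ map the start of each unwired walk of $F^+$ to its end, for the given solution.
The permutation $\lambda\rho$ has one cycle.
The cycles of $\lambda\rho_0$ correspond to the walks of the uncut network other than the $Z_x$.
The number of walks $Z_x$ is even, so $\lambda\rho_0$ has an odd number of cycles.
The two permutations have the same sign, and hence $\sigma_{AB}=\rho_0^{-1}\rho$ is even.

Attach to $F^+$ the network of Lemma~\ref{lem:router} for these permutations, and let $G$ be the resulting cubic bipartite multigraph.
Parts~(a) and~(b) follow from Proposition~\ref{prop:wiring}.
The cycle $P_0\cup P_1$ is spanning, so $G$ is connected.
Finally, the ports of $F$ have fixed active colors, which identify the three active classes, and the colors of the variable cycles then give $\varphi$.
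\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We add copies of the guard matchings to the graph of Proposition~\ref{prop:cubic}.
Membership in $\PSPACE$ holds on all graphs~\cite{BHI}, so parts~(a) and~(c) require only hardness.

\begin{proof}[Proof of part~(a)]
Take an instance of Lemma~\ref{lem:source} with solutions $\varphi_s,\varphi_t$, and construct $G$.
Form $H$ by adding to $G$ a parallel copy of each of the first $k-3$ matchings in the sequence $P_0,P_1,P_2,P_0,\dots$.
Then $H$ is connected, bipartite and $k$-regular, and every multiplicity is at least $\lfloor k/3\rfloor$.
By~\eqref{eq:degree}, its line graph has maximum degree at most $2k-1-\lfloor k/3\rfloor=\lceil5k/3\rceil-1$.
Let $\alpha_\varphi$ color the edges of $G$ by $M^\varphi$ and give each added matching its own color.
We show that $\varphi_s$ and $\varphi_t$ are connected if and only if $\alpha_{\varphi_s}\sim\alpha_{\varphi_t}$.

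\smallskip\noindent($\Rightarrow$)
A flip of $x$ is simulated by the Kempe change on $Z_x$.

\smallskip\noindent($\Leftarrow$)
Map each added edge to the edge of $G$ that it copies.
The classes of a $k$-edge-coloring of $H$ then project to a multiset of $k$ perfect matchings of $G$.
We claim that, for every coloring equivalent to $\alpha_{\varphi_s}$, this multiset consists of the $k-3$ added guard matchings and $M^\varphi_0,M^\varphi_1,M^\varphi_2$ for some $\varphi$ connected to $\varphi_s$.

Consider a Kempe change on two classes with projections $A$ and $B$.
Its chain is either a pair of parallel edges over an edge of $A\cap B$, or a cycle over a cycle of $A\sd B$.
The first kind changes neither projection.
If $A$ or $B$ is a guard matching, the second kind interchanges the two projections by Proposition~\ref{prop:cubic}(a), and the multiset is unchanged.
Otherwise $\{A,B\}=\{M^\varphi_a,M^\varphi_b\}$; let $c$ be the third color.
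A change over $Z_x$ flips the free variable $x$.
A change over the one further cycle gives the same unordered pair as changes over all the $Z_x$.
It thus flips all free variables of $X_c$.
No clause contains two of them, so they can be flipped one at a time.

This proves the claim.
Applying it to $\alpha_{\varphi_t}$ and using Proposition~\ref{prop:cubic}(c) shows that $\varphi_t$ is connected to $\varphi_s$.
\end{proof}

\begin{proof}[Proof of part~(b)]
By~\eqref{eq:degree}, every multiplicity exceeds $k/3$, so each vertex of the multigraph has at most two neighbors.
A $k$-edge-colorable component is therefore a bundle of $k$ parallel edges or an even cycle with multiplied edges.
In the second case, each color follows one of the two perfect matchings of the cycle, and the multiplicities determine how many colors follow each.
In both cases, two colorings of the component differ by a permutation of the colors and by exchanges of colors on pairs of parallel edges.
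All of these are realized by Kempe changes.
\end{proof}

For part~(c), we use Hoang's vertex replacement~\cite{Hoang}, with a block of large girth in place of his $K_{k,k-1}$.

\begin{proof}[Proof of part~(c)]
There are simple $k$-regular graphs of arbitrarily large girth~\cite{ES}.
Taking a component of a bipartite double cover, fix a connected simple $k$-regular bipartite graph $Q$ of girth at least $g$.
Fix a vertex $q$ and a $k$-edge-coloring of $Q$.
Counting edges from the two sides shows that each component of $Q-q$ sends a positive multiple of $k$ edges to $q$, so $Q-q$ is connected.

Replace each vertex of the multigraph $H$ from part~(a) by a copy of $Q-q$, called a \emph{block}, and attach its $k$ edges to the $k$ former neighbors of $q$.
The resulting graph $H'$ is connected, simple and $k$-regular.
It is bipartite, because $H$ is bipartite and the attachment vertices of a block lie on one side of it.
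A cycle that leaves a block crosses some block by a path of length at least $g-2$, so $H'$ has girth at least $g$.

Extend a coloring of $H$ to $H'$ by permuting, in each block, the fixed coloring of $Q$ to fit the attached edges.
If two colorings of $H$ differ by one Kempe change, their extensions agree outside its two colors and are equivalent.

Conversely, a block has odd order.
In any $k$-edge-coloring of $H'$, every color therefore occurs on an edge leaving the block, and so occurs on exactly one.
Thus the coloring induces a coloring of $H$.
For any two colors, the two edges of these colors leaving a block are joined by a bichromatic path inside it.
Hence a Kempe change in $H'$ induces one Kempe change in $H$ or no change.
The extension preserves reachability in both directions, and the result follows from part~(a).
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

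We now turn to degrees close to $k$.
We first delete vertices that do not affect reachability, until the graph splits into nearly complete clusters.
We then show that the edges between clusters create no further obstruction.

\subsection{Deleting Vertices}

Let $\gamma$ be a coloring of $G-v$, and let $R$ be a set of at most three colors.
A \emph{repair} of $\gamma$ with \emph{palette} $R$ is a possibly empty sequence of Kempe changes in $G-v$ using only colors of $R$, followed by giving $v$ a color of $R$ that none of its neighbors has.
Kempe changes on disjoint pairs of colors commute, which gives the following criterion.

\begin{lemma}\label{lem:delete}
Suppose that, for every $k$-coloring $\gamma$ of $G-v$ and every set of at most six colors, $\gamma$ has a repair whose palette avoids this set.
Then two $k$-colorings of $G$ are equivalent whenever their restrictions to $G-v$ are.
\end{lemma}

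\begin{proof}
Write $\gamma^f$ for the coloring of $G$ produced by a repair $f$.
Suppose that repairs $f$ and $h$ of $\gamma$ have disjoint palettes.
Starting from $\gamma^f$, perform the changes of $h$, give $v$ its color under $h$, and undo the changes of $f$.
Each step is a Kempe change of $G$, because the color of $v$ lies outside the palette being used in $G-v$.
Hence $\gamma^f\sim\gamma^h$.
For any two repairs there is a third whose palette avoids both, so all repairs of $\gamma$ give colorings in one Kempe class.

If $\gamma'$ differs from $\gamma$ by one Kempe change, take a repair $f$ of $\gamma$ avoiding its two colors.
Then $f$ also repairs $\gamma'$, and the two results differ by the same change.
So equivalent colorings of $G-v$ give the same class.
Finally, every coloring of $G$ is obtained from its restriction by a repair with no changes.
\end{proof}

In a claw-free graph, repairs exist unless the neighborhood of $v$ is nearly complete.
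The argument is modeled on Vizing's recoloring of edges~\cite{Vizing}.

\begin{lemma}\label{lem:dense}
Let $G$ be claw-free with maximum degree at most $\ell+t$, and suppose that an $\ell$-coloring of $G-v$ has no repair.
Then there is a set $U\subseteq N(v)$ with $|U|\geq\ell-t$ in which each vertex is nonadjacent to at most $2t+1$ others.
\end{lemma}

\begin{proof}
All $\ell$ colors occur in $N(v)$, and at most $t$ of them are repeated.
Let $U$ be the set of neighbors whose color occurs only once there.
Fix $z\in U$, of color $c$, and suppose that $Y=U\setminus N[z]$ is nonempty.
Since there is no claw at $v$, the set $Y$ is a clique.

Let $y\in Y$ have color $b$, and let $K_y$ be its Kempe chain for $b$ and $c$ in $G-v$.
This chain contains $z$, as otherwise the change on it frees $b$ for $v$.
The vertex $y$ has exactly one neighbor of color $c$, because two would form a claw with $v$.
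Likewise $z$ has exactly one neighbor of color $b$.
Kempe chains in a claw-free graph have maximum degree at most two, so $K_y$ is a path with ends $y$ and $z$.

Fix $x\in Y$, of color $a$, and let $w\neq z$ be its neighbor of color $c$.
In $G-v$, the vertex $x$ has neighbors of all $\ell-1$ other colors, since otherwise recoloring $x$ frees $a$.
The same holds for $w$, since otherwise we can recolor $w$, give $x$ the color $c$, and again free $a$.
By the degree bound, at most $t$ colors are repeated around $x$ and at most $t+1$ around $w$.

It now suffices to show that the color $b$ of each $y\in Y$ is repeated around $x$ or around $w$.
If $w\in K_y$, which includes the case $y=x$, then $w$ is an interior vertex of this path and has two neighbors of color $b$.
Otherwise, suppose that $y$ is the only neighbor of $x$ of color $b$.
After the change on $K_y$, both $y$ and $w$ have color $c$, and $x$ has no neighbor of color $b$.
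Giving $x$ the color $b$ frees $a$.
This is a repair with palette $\{a,b,c\}$, a contradiction.
\end{proof}

\subsection{Graphs Partitioned into Cliques}

Merging the equally colored vertices of each cluster will leave a graph partitioned into cliques, with few edges between them.
We show that such a graph has one Kempe class.
An \emph{independent transversal} of a vertex partition is an independent set with one vertex in each part.
We use three known results.

\begin{theorem}\label{thm:known}
Let $r\geq1$, and let the vertices of a graph of maximum degree at most $r$ be partitioned into parts.
\begin{enumerate}[(a)]
\item \textup{(Haxell~\cite{Haxell01})} If every part has at least $2r$ vertices, there is an independent transversal.
\item \textup{(Buys, Kang, and Ozeki~\cite{BKO})} If every part has at least $2r+1$ vertices, any two independent transversals are joined by a sequence of independent transversals in which consecutive members differ in one part.
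\item \textup{(Haxell~\cite{Haxell04})} If all parts have the same size $m\geq3r-1$, the vertices can be partitioned into $m$ independent transversals.
\end{enumerate}
\end{theorem}

In the next proof, exchanging a color class with an independent transversal is an idea of Aharoni, Berger, and Ziv~\cite{ABZ}.
Moving two transversals part by part to a common third one also appears in work of Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW}.

\begin{proposition}\label{prop:strong}
Let $r\geq1$ and $k\geq25r$.
Let the vertices of a graph $J$ be partitioned into cliques $V_1,\dots,V_n$ of size at most $k$, and suppose that each vertex has at most $r$ neighbors outside its clique.
Then all $k$-colorings of $J$ are Kempe equivalent.
\end{proposition}

\begin{proof}
Add vertices with no outside neighbors until every clique has size $k$; colorings extend to them.
Let $\Gamma$ consist of the edges between different cliques, so each color class is an independent transversal of $\Gamma$.
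Swapping the colors of two vertices in one clique is a Kempe change whenever the result is proper.
We first treat colorings that differ in few colors, and then arbitrary colorings.

\smallskip\noindent\textbf{Step 1: ordering the parts.}
Let $S$ be an independent transversal.
In any family of $h$ parts, the $h$ vertices of $S$ have at most $rh$ neighbors in $\Gamma$, so some part of the family contains at most $r$ of these neighbors.
Starting with all parts, put such a part first, mark these neighbors in it, and repeat with the remaining parts.
The set $E(S)$ of marked vertices has at most $r$ vertices in each part.
If $S'$ is an independent transversal avoiding $E(S)$, then replacing $S$ by $S'$ part by part, in this order, preserves independence.

\smallskip\noindent\textbf{Step 2: colorings that differ in $3r$ colors.}
Suppose that $\alpha$ and $\beta$ have the same classes for all colors outside a set $R$ of size $3r$.
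Let $W$ be the set of vertices with colors in $R$.
Every permutation is a product of two involutions.
Hence there is a map $\gamma\colon W\to R$, not necessarily proper, that in each part differs from $\alpha$ by disjoint swaps and from $\beta$ by disjoint swaps.
For $a\in R$, let $D(a,i)$ be the set of vertices of $W\cap V_i$ that receive $a$ from $\alpha$, $\gamma$ or $\beta$.
Each of these sets has at most three vertices, and each vertex lies in at most three of them.

We choose distinct vertices $z(a,i)\in V_i\setminus W$, with colors $c(a,i)=\alpha(z(a,i))$, such that:
\begin{enumerate}[(i)]
\item for each $a\in R$, the vertices $z(a,i)$ form an independent transversal avoiding $E(\alpha^{-1}(a))$ and $E(\beta^{-1}(a))$;
\item no $\Gamma$-neighbor of $D(a,i)$ outside $W$ has color $c(a,i)$ under $\alpha$;
\item $c(a,i)\neq c(b,j)$ whenever an edge of $\Gamma$ joins $D(a,i)$ to $D(b,j)$.
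\end{enumerate}
Treat the colors $a\in R$ in turn.
In $V_i$, discard the $3r$ vertices of $W$, the at most $3r$ vertices already chosen, and the at most $2r$ marked vertices in~(i).
The set $D(a,i)$ has at most $3r$ neighbors in $\Gamma$.
Each forbids at most three colors, through~(ii) or through~(iii) with an earlier $b$, so we discard at most $9r$ further vertices.
At least $8r$ vertices remain.
To enforce~(iii) with $b=a$, join equally colored vertices of $V_i$ and $V_j$ whenever an edge of $\Gamma$ joins $D(a,i)$ to $D(a,j)$.
With these edges added, $\Gamma$ has maximum degree at most $4r$, and Theorem~\ref{thm:known}(a) supplies the required transversal.

Start from $\alpha$.
For each $a\in R$, go through the parts in the order that Step~1 gives for $\alpha^{-1}(a)$, and swap the colors of $z(a,i)$ and the vertex of color $a$.
The classes of colors in $R$ stay independent by~(i).
The other classes stay independent by~(ii) and~(iii), because the color $c(a,i)$ moves to a vertex of $D(a,i)$.
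We reach a coloring $\alpha^*$ in which $z(a,i)$ has color $a$ and each $v\in W\cap V_i$ has color $c(\alpha(v),i)$.
Define $\beta^*$ and $\gamma^*$ by the same formulas, so that also $\beta\sim\beta^*$.

The disjoint swaps lead from $\alpha^*$ to $\gamma^*$ and then to $\beta^*$.
Throughout, the color $c(a,i)$ in $V_i$ stays on $D(a,i)$, so (ii) and~(iii) keep the coloring proper.
Hence $\alpha\sim\beta$.

\smallskip\noindent\textbf{Step 3: arbitrary colorings.}
Let $\alpha$ and $\beta$ have the same classes outside a set $I$ of colors, and use induction on $|I|$.
Step~2 applies if $|I|\leq3r$.
Otherwise, choose $a\in I$.
Theorem~\ref{thm:known}(b), applied to the vertices with colors in $I$, leads from $\alpha^{-1}(a)$ to $\beta^{-1}(a)$ by single replacements.

Suppose that the next replacement brings in the vertex $w$ and gives the transversal $S'$.
Choose $R\subseteq I$ of size $3r$ containing $a$ and the current color of $w$.
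Give $S'$ the color $a$.
Each part has $3r-1$ other vertices with colors in $R$, and Theorem~\ref{thm:known}(c) recolors them from $R\setminus\{a\}$.
The new coloring is equivalent to the old one by Step~2.
After all the replacements, the class of $a$ agrees with that of $\beta$, and induction applies.
\end{proof}

\subsection{Clusters}

The next lemma transfers Proposition~\ref{prop:strong} from cliques to sets of independence number at most two.

\begin{lemma}\label{lem:clusters}
Let $q\geq1$ and $k\geq50q$.
Let $V(G)$ be partitioned into clusters of independence number at most two, and suppose that each vertex has at most $q$ neighbors outside its cluster.
Then two $k$-colorings of $G$ are equivalent whenever their restrictions to each cluster are.
\end{lemma}

\begin{proof}
The \emph{pattern} of a coloring $\gamma$ records the partition of each cluster into color classes, without the names of the colors.
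Form $J$ by merging each of these classes into one vertex and making each cluster a clique.
Every vertex of $J$ has at most $r=2q$ outside neighbors.
The colorings of $J$ pull back to exactly the colorings of $G$ with the pattern of $\gamma$.
By Proposition~\ref{prop:strong}, colorings with the same pattern are therefore equivalent.

It remains to realize, on patterns, a Kempe change with colors $a,b$ in one cluster $C$, without changing the pattern elsewhere.
Enlarge all cliques of $J$ to size $k$, extend $\gamma$, and let $p_a,p_b$ be the vertices of colors $a,b$ in the clique of $C$.
Join each of $p_a,p_b$ to the outside neighbors of the other.
Every vertex now has at most $2r$ outside neighbors, so Theorem~\ref{thm:known}(c) gives a $k$-coloring.
Rename its colors to agree with $\gamma$ on the clique of $C$, and pull it back to $G$.
The result has the pattern of $\gamma$, and no edge with both ends colored in $\{a,b\}$ leaves $C$.
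The desired change in $G[C]$ is now a Kempe change of $G$.
Treating the clusters in turn, we reach the pattern of the target coloring.
\end{proof}

We obtain the clusters by the usual grouping of dense vertices, which goes back to Reed~\cite{Reed}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Equivalence passes to subgraphs, so we prove the converse.
If $k<600$, then $\Delta(G)<k$ and all colorings are equivalent~\cite{LVM}.
Otherwise put $t=\lfloor k/100\rfloor\geq6$ and $\ell=k-6\geq99t$, so that $\Delta(G)\leq\ell+t$.
Call adjacent vertices $u,v$ \emph{friends} if $|N[u]\cap N[v]|\geq\ell-3t$, and call a vertex \emph{dense} if it has at least $\ell-t$ friends.

Suppose that a $k$-coloring of $G-v$ has no repair avoiding some six colors.
Delete the classes of these colors and apply Lemma~\ref{lem:dense}.
Each $u\in U$ satisfies $|N[u]\cap N[v]|\geq|U|-(2t+1)+1\geq\ell-3t$, so $v$ is dense.
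By Lemma~\ref{lem:delete}, a vertex that is not dense can therefore be deleted without affecting reachability.
By induction on $|V(G)|$, we may assume that all vertices are dense.

Let the clusters be the components of the friendship relation.
Each vertex has at most $2t$ neighbors that are not friends, and hence at most $2t$ neighbors outside its cluster.
Friends $u,v$ satisfy $|N[u]\setminus N[v]|\leq4t+1$.
Two vertices joined by at most three friendships thus have at least
\[
(\ell-t)-3(4t+1)-(2t+1)>0
\]
common friends.
Consequently, any two vertices of a cluster are joined by at most two friendships.
The closed neighborhoods of any three then share at least $\ell-t-4(4t+1)>0$ vertices.
Since $G$ is claw-free, each cluster has independence number at most two.
Lemma~\ref{lem:clusters}, with $q=2t$, completes the proof of the equivalence.

The deletions and the clusters can be computed in polynomial time.
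A $k$-colored cluster has at most $2k$ vertices, so for fixed $k$ it can be checked by exhaustive search.
\end{proof}

\section{Concluding Remarks}

For line graphs of $k$-regular multigraphs, Theorem~\ref{thm:main} gives a complete classification by maximum degree: the problem is $\PSPACE$-complete from $\lceil5k/3\rceil-1$ onward and trivial below.
For general claw-free graphs we have not determined the threshold.
The unresolved bounds $d$ are those with
\[
\max\{k,\ 1.01k-6\}<d<\lceil5k/3\rceil-1,
\]
and the smallest case is still $k=4$, $d=5$.

We conjecture that $5/3$ is the right constant.
That is, for every $\varepsilon>0$ and every sufficiently large fixed $k$, the problem should be solvable in polynomial time on claw-free graphs of maximum degree at most $(5/3-\varepsilon)k$.
By Theorem~\ref{thm:main}(b), a reduction refuting this would have to use graphs other than line graphs of $k$-regular multigraphs.

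\end{document}
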